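\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\rr}{\stackrel{d}{=}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\dd}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Storage processes with reversible Markov input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a storage process, or fluid queue, whose net input is a
continuous additive functional of an arbitrary stationary reversible
Markov process. Local times of diffusions and superpositions of these are
particular cases. We prove a reflection principle which bounds the
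distribution of the content $S$ by the one-dimensional distributions of
the net input. From it we deduce that Kingman's inequalities for the
GI/G/1 queue extend to every reversible input: if $\delta$ is the spare
capacity, $\sigma^2$ the asymptotic variance and $\theta\geq0$ the
adjustment coefficient, then
$\ex(S-y)^+\leq 2\sigma^2\delta^{-1}e^{-\theta y}$.
No mixing rate, spectral gap or boundedness is assumed. We also bound the
on-going busy period, show that the classical heavy traffic behaviour
holds if and only if $\sigma^2<\infty$, and extend the maximal inequality
of Ottaviani and Etemadi to reversible processes.
\end{abstract}

\noindent
{\it MSC:} 60K25; 60J55; 60E15; 60G10

\vspace{0.3cm}
\noindent
{\it Keywords:} Busy period; Fluid queue; Heavy traffic; Kingman's
inequality; Local time; Maximal inequality; Reversible Markov process

\section{Introduction}\label{intro}

Let $Y=\{Y_t:t\in\RR\}$ be the net input of a buffer, that is, the
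cumulative input minus the cumulative potential output. The content of the
buffer is given by Reich's formula
\begin{equation}\label{reich}
S_t:=\sup_{-\infty<s\leq t}\{Y_t-Y_s\},\quad t\in\RR .
\end{equation}
Kozlova and Salminen \cite{ks}, extending Mannersalo, Norros, and Salminen
\cite{mns}, computed the laws of $S_0$ and of the busy and idle periods
when the input is the local time of a diffusion at one point and the
output has a constant rate. Local times of other Markov processes are
treated in Konstantopoulos, Kyprianou, Salminen, and Sirvi\"o \cite{kkss}.
These computations use that the driving process regenerates whenever the
content increases. This property is lost as soon as two sources share the
buffer, which is the usual situation in applications. For finite driving
chains one can express the law of $S_0$ through the eigenvectors of a
matrix, see Anick, Mitra, and Sondhi \cite{ams} and Rogers \cite{rogers}.
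Such formulas do not, however, readily tell how large the content is in
terms of characteristics of the traffic.

For independent increments that question was answered by Kingman
\cite{k61,k62,k64}. If $Y$ is a random walk with drift $-\delta<0$ and
variance $\sigma^2$, and $\ex\, e^{\theta Y_1}\leq1$, then
\begin{equation}\label{kingman}
\ex\, S_0\leq\frac{\sigma^2}{2\delta},\qquad \pr(S_0>y)\leq e^{-\theta y},
\end{equation}
and $\delta S_0$ is asymptotically exponential as $\delta\to0$.
For dependent input (\ref{kingman}) is false. A periodic on/off source has
asymptotic variance zero but builds up a queue, and the approximation
$e^{-\theta y}$ can err widely in both directions, see Choudhury,
Lucantoni, and Whitt \cite{clw}. The versions of the tail bound for Markov
input due to Duffield \cite{duffield} and Palmowski and Rolski \cite{pr}
carry a factor which involves the infimum of an eigenfunction. This factor
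is infinite already for two Brownian local time sources.

In this paper we show that Kingman's results survive, with explicit
constants, under the single structural assumption that the driving process
is \emph{reversible}. This covers all positively recurrent one-dimensional
diffusions, birth and death processes and gradient diffusions in any
dimension, and it is preserved when independent sources are superposed.
The basic inequality is the reflection principle
\begin{equation}\label{intro1}
\pr(S_0>y)\leq\sqrt{\delta\,U(2y)},\qquad
U(y)\,dy:=\int_0^\infty\pr(Y_t\in dy)\,dt .
\end{equation}
For a Brownian motion with drift the two sides are equal. In comparison,
the Bene\v s bound $\mu U(y)$ for the output rate $\mu$ (see Norros,
Roberts, Simonian, and Virtamo \cite{nrsv}) loses a factor of order
$1/\delta$ in heavy traffic. With $\sigma^2:=\lim\var(Y_t)/t$ we obtain
\begin{equation}\label{intro2}
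\ex(S_0-y)^+\leq\frac{2\sigma^2}{\delta}\,e^{-\theta y},\qquad
\pr(S_0>y)\leq\sqrt{\frac{\theta\sigma^2}{2\delta}}\;e^{-\theta y},
\end{equation}
the latter for $y\geq1/(2\theta)$. The choice $\theta=0$ in the first
inequality requires nothing beyond $\sigma^2<\infty$. Further,
$\delta\,\ex\,S_0\to\sigma^2/2$ as $\delta\to0$, whether $\sigma^2$ is
finite or not. Heavy traffic theorems for general stationary input, as in
Szczotka \cite{szczotka}, need a separate condition on the remote past.

Maximal inequalities for additive functionals of reversible processes go
back to Kipnis and Varadhan \cite{kv} in $L^2$. For $L^p$, $p>1$, see Wu
\cite{wu} and Longla, Peligrad, and Peligrad \cite{lpp}. Applying the $L^2$
inequality to (\ref{reich}) on dyadic time blocks gives a divergent series
for $\ex\,S_0$. We obtain on the way a sharp inequality in $L^1$ and an
inequality between distribution functions, which covers all $p>0$. To our
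knowledge these, as well as (\ref{intro1}) and (\ref{intro2}), are new even
for finite chains.

The observation behind the proofs is that, given the present state, the
content and the future maximum of the net input are independent with the
same law. As a result certain Dirichlet forms can be computed pathwise,
and their positivity is the desired inequality. A related use of
positivity is known from the Wiener--Hopf theory of finite reversible
chains \cite{rogers} and from two-way diffusion equations, see Beals
\cite{beals}.

The plan is as follows. Section \ref{prel} introduces the model and the
energy identity. The reflection principle is proved in Section
\ref{reflection} and the two-sided maximal inequality in Section
\ref{maximal}. Our main result is Theorem \ref{main} in Section
\ref{bounds}. Section \ref{heavy} treats heavy traffic, and in Section
\ref{example} we apply the results to a buffer fed by several diffusion
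local times.

\section{Definitions and preliminaries}\label{prel}

Let $X=\{X_t:t\in\RR\}$ take values in a standard Borel space. Let $Y$ be a
real continuous process with $Y_0=0$ whose total variation on $[0,1]$ has a
finite mean.

\begin{defi}\label{def}
The process $Y$ is called a \emph{reversible net input} driven by $X$ if\\
{\bf 1)} the law of $\{(X_{t+s},Y_{t+s}-Y_t):s\in\RR\}$ does not depend on
$t$;\\
{\bf 2)} given $X_0$, the processes $\{(X_t,Y_t):t\geq0\}$ and
$\{(X_t,Y_t):t\leq0\}$ are independent;\\
{\bf 3)} $\{(X_{-t},-Y_{-t}):t\in\RR\}\rr\{(X_t,Y_t):t\in\RR\}$.\\
It is called \emph{ergodic} if the law in 1) is ergodic under the unit
shift.
\end{defi}

Examples are $Y_t=\int_0^tv(X_s)\,ds$, where $X$ is a stationary reversible
Markov process and $v$ is integrable, and the process $L_t-\mu t$ of
\cite{ks}. The class is closed under independent sums, change of sign and
addition of a linear function. Throughout the paper $Y$ is a reversible net
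input, and we put
$$\delta:=-\ex\,Y_1,\qquad \bar Y_t:=Y_t+\delta t .$$
Let $\pi$ be the law of $X_0$ and $(f,g)$ the inner product of $L^2(\pi)$.
The operators defined by $P_tf(X_0)=\ex(f(X_t)\,|\,X_0)$ form a
self-adjoint semigroup, and $P_t=P_{t/2}^2$ is non-negative definite. From
1) and 3),
\begin{equation}\label{sym}
(X_0,X_t,Y_t)\rr(X_t,X_0,Y_t).
\end{equation}
Fix $\alpha>0$. For $t>0$ write $\kappa:=e^{-\alpha t}$ and
$\Delta f:=f(X_t)-f(X_0)$, and introduce the positive definite form
\begin{equation}\label{form}
\dd_t(f,g):=\frac1t\,(f,g-\kappa P_tg)
=\frac{\kappa}{2t}\,\ex(\Delta f\,\Delta g)+\frac{1-\kappa}{t}\,(f,g).
\end{equation}

\begin{prop}\label{variance}
The function $t\mapsto\var(Y_t)/t$ is non-decreasing. Let
$\sigma^2\in[0,\infty]$ be its limit. If $\sigma^2<\infty$ then for every
$t>0$ there is $h_t\in L^2(\pi)$ such that
\begin{equation}\label{h}
\frac1t\,\ex\big(g(X_0)\bar Y_t\big)=\dd_t(g,h_t),\quad g\in L^2(\pi),
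\qquad \dd_t(h_t,h_t)\leq\frac{\sigma^2}{2}.
\end{equation}
\end{prop}
\noindent
\textit{Proof:} Let $\var(Y_t)<\infty$ and
$b(X_0):=\ex(\bar Y_t\,|\,X_0)$. By 2) and 3), the covariance of the
increments over $[-t,0]$ and $[nt,(n+1)t]$, $n\geq0$, is
$c_n:=(b,P_t^nb)\geq0$. Hence
$$\frac1m\var(Y_{mt})=\var(Y_t)+2\sum_{n\geq0}\Big(1-\frac{n+1}{m}\Big)^+c_n$$
is non-decreasing in $m$. Suppose that $\var(Y_u)<\infty$. Given $X_{u/2}$,
the increments over the two halves of $[0,u]$ are independent with the same
law, so $\var(Y_{u/2})<\infty$. We may therefore take $t=2^{-j}u$ above,
and Fatou's lemma gives $\var(Y_s)/s\leq\var(Y_u)/u$ for $s<u$. If
$\sigma^2<\infty$ then $2\sum c_n\leq\sigma^2t$, and
$h_t:=\sum_{n\geq0}\kappa^nP_t^nb$ satisfies (\ref{h}). \qed

\medskip
Next we mark the time axis by an independent Poisson process of rate
$\alpha$. Let $t^-\leq t<t^+$ be the marks surrounding $t$, and put
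$\zeta:=0^+$. Define
\begin{align*}
M_t&:=\max_{t\leq s\leq t^+}(Y_s-Y_t), & D_t&:=Y_{t^+}-Y_t,\\
M^*_t&:=\max_{t^-\leq s\leq t}(Y_t-Y_s), & D^*_t&:=Y_t-Y_{t^-}.
\end{align*}
Given $X_t$, the pairs $(M_t,D_t)$ and $(M_t^*,D_t^*)$ are independent and
have the same law. For $0\leq s\leq\zeta$ let
$$I_s:=\min_{[0,s]}Y,\qquad J_s:=\max_{[s,\zeta]}Y,\qquad R:=J_0-I_\zeta .$$
Thus $M_0=J_0$ is the maximum and $R$ the range of $Y$ on $[0,\zeta]$. We
need the measure $\Gamma$ on $[0,\infty)$ given by
\begin{equation}\label{gamma}
\int g\,d\Gamma:=\ex\Big(\int_0^{Y_\zeta-I_\zeta}g(r)\,dr
+\int_0^\zeta g(J_s-I_s)\,(-dJ_s)\Big).
\end{equation}
The random measure inside the expectation has mass $R$ and is carried by
$[0,R]$. Moreover, $Y_\zeta-I_\zeta\rr M_0$ by reversibility. Consequently,
\begin{equation}\label{mass}
\Gamma([0,\infty))=\ex\,R=2\,\ex\,M_0-\ex\,Y_\zeta,\qquad
\int r\,\Gamma(dr)\leq\ex\,R^2 .
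\end{equation}

For a bounded process $Z$ which is stationary jointly with the marks and
the increments of $Y$, write
$\langle Z\rangle:=\ex\int_0^1Z_s\,dY_s$. By the Palm formula for the
Poisson process,
\begin{equation}\label{palm}
\langle Z\rangle=\alpha\,\ex\int_0^\zeta Z_s\,dY_s ,
\end{equation}
where on the right a mark is placed at $0$. From now on $t\to0$ means
convergence along $t=2^{-j}$. If $Z,Z',Z''$ are such processes, continuous
outside a locally finite set, then
\begin{equation}\label{limit}
\frac1t\,\ex\Big(Z_0Z''_t\int_0^tZ'_s\,dY_s\Big)\to\langle ZZ'Z''\rangle
\quad\mbox{as }t\to0,
\end{equation}
also when the upper limit is $t\wedge\zeta$. Indeed, the left-hand side is
the mean of a sum over the $2^j$ dyadic subintervals of $[0,1]$, and
dominated convergence applies.

A \emph{test functional} is a process $F_t=f(M_t)+k(D_t)$, where $f$ and
$k$ are smooth with compactly supported derivatives, $k(0)=0$, and $f$
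vanishes near $0$. We put
$$F^*_t:=f(M_t^*)+k(D_t^*),\qquad \dot F_t:=f'(M_t)+k'(D_t),$$
and $\varphi_F(X_0):=\ex(F_0\,|\,X_0)=\ex(F_0^*\,|\,X_0)$. Finally,
$(f*g)(z):=\int_0^zf(r)g(z-r)\,dr$ for $z\in\RR$. The following energy
identity is the source of all our estimates.

\begin{prop}\label{energy}
For a test functional $F$, the limit
$\dd(\varphi_F):=\lim_{t\to0}\dd_t(\varphi_F,\varphi_F)$ exists, and
\begin{equation}\label{id}
\frac1\alpha\,\dd(\varphi_F)=\int(f*f')'\,d\Gamma+2\,\ex\,(k*f')(M_0)
+\ex\,(k*k')(Y_\zeta).
\end{equation}
Moreover,
\begin{equation}\label{id2}
\langle f(M^*)f(M)\rangle=\alpha\int(f*f)'\,d\Gamma,\qquad
\langle k(D^*)\rangle=\alpha\,\ex\int_0^{Y_\zeta}k(r)\,dr .
\end{equation}
\end{prop}
\noindent
\textit{Proof:} On $[0,\zeta)$ we have $M=J-Y$, and $J$ varies only when
$M=0$. Since $f'(0)=0$ and $F_{\zeta-}=0$,
$$F_0-F_t\indic_{\{\zeta>t\}}=\int_0^{t\wedge\zeta}\dot F_s\,dY_s .$$
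Let $G$ be another test functional. Multiplying by $G_0^*$ and using
conditional independence at the times $0$ and $t$, we get
\begin{equation}\label{pair}
\dd_t(\varphi_G,\varphi_F)
=\frac1t\,\ex\Big(G_0^*\int_0^{t\wedge\zeta}\dot F_s\,dY_s\Big)
\to\langle G^*\dot F\rangle .
\end{equation}
We compute the limit by (\ref{palm}). With a mark at $0$ we have $D^*=Y$,
$D=Y_\zeta-Y$ and $M^*=Y-I$ on $[0,\zeta)$. For smooth $u$, $g$ and
$c:=u*g$,
\begin{align}
\int_0^\zeta u(Y)\,g(Y_\zeta-Y)\,dY&=c(Y_\zeta),\label{p1}\\
\int_0^\zeta u(Y)\,g(J-Y)\,dY&=c(J_0),\label{p2}\\
\int_0^\zeta u(Y-I)\,g(J-Y)\,dY&=c(Y_\zeta-I_\zeta)
+\int_0^\zeta c'(J-I)\,(-dJ),\label{p3}
\end{align}
provided that $g(0)=0$ in (\ref{p2}) and $u(0)=g(0)=0$ in (\ref{p3}).
Formula (\ref{p1}) is a change of variable. For (\ref{p3}) apply the chain
rule to $\Psi(Y,I,J)$, where
$$\Psi(y,i,j):=\int_0^{y-i}u(r)\,g(j-i-r)\,dr .$$
Here $\Psi_y=u(y-i)g(j-y)$. The process $I$ varies only when $Y=I$, and
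there $\Psi_i=0$. The process $J$ varies only when $Y=J$, and there
$\Psi_j=c'(j-i)$. The values at the times $0$ and $\zeta$ are $0$ and
$c(Y_\zeta-I_\zeta)$, which gives (\ref{p3}). The same computation with $i$
frozen at $0$ gives $c(Y_\zeta)+c(J_0)-c(J_\zeta)=c(J_0)$, that is,
(\ref{p2}).

The mean of the right-hand side of (\ref{p3}) is $\int c'\,d\Gamma$. By the
symmetry of $\dd_t$, both mixed terms in $\dd(\varphi_F)$ equal
$\langle k(D^*)f'(M)\rangle$. Thus (\ref{id}) and (\ref{id2}) follow. \qed

\section{The reflection principle}\label{reflection}

We first consider the maximum $M_0$ of $Y$ up to the independent
exponential time $\zeta$. It has the law of the content at time $\zeta$ of
an initially empty buffer. No condition on the drift is needed here.

\begin{thm}\label{transient}
The law of $Y_\zeta$ has a completely monotone density $p$ on
$(0,\infty)$, and
\begin{align}
\pr(M_0>y)&\leq\Big(\sqrt{\ex\,Y_\zeta^+}+\sqrt{\ex\,Y_\zeta^-}\Big)
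\sqrt{p(2y)},\quad y>0,\label{refl}\\
\ex\,M_0&\leq\ex\,Y_\zeta^++\sqrt{\ex\,Y_\zeta^+\;\ex\,Y_\zeta^-}\,.
\label{lone}
\end{align}
\end{thm}

The proof is based on a joint spectral representation of the three objects
in (\ref{id}).

\begin{prop}\label{spectral}
There are measures $\nu_{11},\nu_{22}$ and a locally finite signed measure
$\nu_{12}$ on $(0,\infty)$ such that, for $y>0$,
\begin{gather*}
\Gamma((y,\infty))=\int e^{-\lambda y}\,\nu_{11}(d\lambda),\qquad
\pr(M_0>y)=\int e^{-\lambda y}\,\nu_{12}(d\lambda),\\
\pr(Y_\zeta\in dy)=\int e^{-\lambda y}\,\nu_{22}(d\lambda)\,dy,
\end{gather*}
and for all measurable $u,v\geq0$
\begin{equation}\label{cs}
\Big(\int uv\,d|\nu_{12}|\Big)^2\leq\int u^2\,d\nu_{11}\int v^2\,d\nu_{22}.
\end{equation}
\end{prop}
\noindent
\textit{Proof:} For $s\in\RR$ consider the signed measure on $(0,\infty)$
$$W_s(dy):=\Gamma((y,\infty))\,dy+2s\,\pr(M_0>y)\,dy
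+s^2\,\pr(Y_\zeta\in dy).$$
Let $\eta$ be smooth with compact support in $(0,\infty)$. Taking
$f'=\eta$ and $k=s\eta$ in (\ref{id}) and integrating by parts yields
\begin{equation}\label{pos}
\int(\eta*\eta)'\,dW_s=\frac1\alpha\,\dd(\varphi_F)\geq0 .
\end{equation}
Fix such a function $\eta_0$ and put
$w(y):=\int(\eta_0*\eta_0)(z-y)\,W_s(dz)$, $y\geq0$. Both $w$ and $w'$ are
continuous and vanish at infinity. Applying (\ref{pos}) to
$\eta=\sum c_i\eta_0(\cdot-y_i)$ shows that
$$-\sum_{i,j}c_ic_j\,w'(y_i+y_j)\geq0 .$$
A bounded continuous function on $[0,\infty)$ whose kernel of this form is
non-negative definite is completely monotone (the Bernstein--Widder
theorem, see \cite{widder}, Chapter VI, \S 21). Hence $-w'$, and then also
$w$, is completely monotone. Let $\eta_0\geq0$ approach the unit mass at
$0$. Since complete monotonicity is preserved under vague limits, $W_s$ has
a completely monotone density, which vanishes at infinity.

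The choices $s=0$ and $s\to\infty$ define $\nu_{11}$ and $\nu_{22}$, and
$W_1-W_{-1}$ defines $\nu_{12}$. By the uniqueness of Laplace transforms,
$\nu_{11}+2s\nu_{12}+s^2\nu_{22}\geq0$ for all $s$. The densities with
respect to a common measure therefore satisfy
$n_{12}^2\leq n_{11}n_{22}$ almost everywhere, and (\ref{cs}) follows.
\qed

\medskip
\noindent
\textit{Proof of Theorem \ref{transient}:} Use (\ref{cs}) with $u=1$ and
with $v=e^{-\lambda y}$ or $v=1/\lambda$. This gives
\begin{equation}\label{two}
\pr(M_0>y)^2\leq\Gamma((0,\infty))\,p(2y),\qquad
(\ex\,M_0)^2\leq\Gamma((0,\infty))\,\ex\,Y_\zeta^+ .
\end{equation}
By (\ref{mass}),
$\Gamma((0,\infty))\leq2\,\ex\,M_0-\ex\,Y_\zeta^++\ex\,Y_\zeta^-$. The
second inequality in (\ref{two}) then reads
$(\ex\,M_0-\ex\,Y_\zeta^+)^2\leq\ex\,Y_\zeta^+\,\ex\,Y_\zeta^-$, which
gives (\ref{lone}). Consequently,
\begin{equation}\label{range}
\ex\,R\leq\Big(\sqrt{\ex\,Y_\zeta^+}+\sqrt{\ex\,Y_\zeta^-}\Big)^2,
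\end{equation}
and (\ref{refl}) follows from the first inequality in (\ref{two}). \qed

\medskip
We pass to the stationary content. By the ergodic theorem $Y_t/t$ converges
a.s.\ and in $L^1$. We call $Y$ \emph{stable} if $\delta>0$ and the limit
is $-\delta$. The second condition holds if $Y$ is ergodic or
$\sigma^2<\infty$. The function $p/\alpha$ is the continuous density of
$\int_0^\infty e^{-\alpha t}\pr(Y_t\in\cdot)\,dt$ on $(0,\infty)$. As
$\alpha\downarrow0$ it therefore increases to a non-increasing function
$U\leq\infty$, the potential density in (\ref{intro1}).

\begin{thm}\label{stationary}
If $Y$ is stable then
\begin{equation}\label{stat}
\pr(S_0>y)\leq\sqrt{\delta\,U(2y)},\quad y>0 .
\end{equation}
If $U$ is finite then $y\mapsto\pr(S_0>y)$ is the difference of two
completely monotone functions.
\end{thm}
\noindent
\textit{Proof:} By reversibility $S_0\rr\sup_{t\geq0}Y_t$, so
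$\pr(M_0>y)\uparrow\pr(S_0>y)$ as $\alpha\downarrow0$. Also
$\alpha\,\ex\,Y_\zeta^+\to0$ and $\alpha\,\ex\,Y_\zeta^-\to\delta$. Thus
(\ref{refl}) gives (\ref{stat}). The completely monotone densities of
$\alpha W_{\pm1/\alpha}$ are locally bounded as $\alpha\downarrow0$ when
$U$ is finite. They converge along a subsequence, and their difference is
$4\,\pr(M_0>y)$. \qed

\begin{rema}\label{singular}
{\bf 1)} Both inequalities in Theorem \ref{transient} are equalities for
$Y_t=t$. They, and (\ref{stat}), are also equalities for a Brownian motion
with negative drift, which is a limit of two-state inputs.\\
{\bf 2)} Let $Y_t=A_t-\mu t$, where $A$ is increasing and singular, as a
local time is. Put $\rho:=\ex\,A_1/\mu$. Then $\delta$ in (\ref{stat}) may
be replaced by $\rho\delta$. Indeed,
$-dJ=\indic_{\{M=0\}}(\mu\,ds-dA)$ is a positive measure, so by singularity
it equals $\mu\indic_{\{M=0\}}\,ds$. By (\ref{palm}),
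$\mu\,\pr(M_0=0)=\alpha\,\ex(J_0-Y_\zeta)\geq\delta$, and
$$\alpha\,\Gamma(\{0\})=\mu\,\pr(M_0=M_0^*=0)\geq\mu\,\pr(M_0=0)^2
\geq\delta^2/\mu .$$
Hence $\limsup_{\alpha\downarrow0}\alpha\,\Gamma((0,\infty))
\leq\delta-\delta^2/\mu=\rho\delta$, and we may use this in (\ref{two}).
\end{rema}

\section{A two-sided maximal inequality}\label{maximal}

The next result is a reversible counterpart of the inequality of Ottaviani
and Etemadi \cite{etemadi} for sums of independent variables.

\begin{thm}\label{ottaviani}
For all $y>0$,
\begin{equation}\label{ott}
\pr\Big(\max_{s\leq\zeta}|Y_s|>3y\Big)\leq6\,\pr(|Y_\zeta|>2y).
\end{equation}
In particular, for every $r>0$ there is a constant $C_r$, depending only on
$r$, such that
$\ex\max_{s\leq t}|Y_s|^r\leq C_r\sup_{s\leq t}\ex\,|Y_s|^r$.
\end{thm}
\noindent
\textit{Proof:} Let $0<\varepsilon<y$. Let $k$ be smooth, even and monotone
on each half-line, with $k(z)=0$ for $|z|\leq y-\varepsilon$ and $k(z)=1$
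for $|z|\geq y$. Put $\varphi:=\varphi_{k(D)}$ and $B:=\{\varphi>1/2\}$. By
(\ref{id}),
$$\dd(\varphi)\leq\alpha\,\pr(|Y_\zeta|>2y-2\varepsilon).$$
We estimate the probability of visiting $B$ by the Dirichlet principle, as
in \cite{kv}. Let $e(x)$ be the probability, given $X_0=x$, that
$X_{nt}\in B$ for some $n\geq0$ with $nt<\zeta$. The function
$q:=e-\kappa P_te$ is non-negative and vanishes outside $B$, and $e=1$ on
$B$. Hence
$$(e,q)=(1,q)=(1-\kappa)(e,1),\qquad (e,q)\leq2(\varphi,q).$$
By the Cauchy--Schwarz inequality,
$(\varphi,q)^2\leq t\,\dd_t(\varphi,\varphi)\,(e,q)$. Therefore
$$(e,1)\leq\frac{4t}{1-\kappa}\,\dd_t(\varphi,\varphi).$$
Let $\tau$ be the first time of the form $nt$ at which $|Y|>3y$. On the
event $\{\tau<\zeta,\ X_\tau\notin B\}$ we have $|Y_\zeta-Y_\tau|<y$ with
conditional probability at least $1/2$. Thus
$$\pr(\tau<\zeta)\leq2\,\pr(|Y_\zeta|>2y)+(e,1).$$
Let $t\to0$ and then $\varepsilon\to0$. By Theorem \ref{transient}, applied
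to $Y$ and $-Y$, the law of $Y_\zeta$ has no atoms outside $0$, and
(\ref{ott}) follows.

For the last claim take $\alpha=1/t$. Then $\pr(\zeta>t)=e^{-1}$, and
$\ex\,|Y_u|^r\leq n^{r+1}\sup_{s\leq t}\ex\,|Y_s|^r$ for $u\leq nt$. \qed

\section{Bounds for the content and the busy period}\label{bounds}

We call $\theta\geq0$ \emph{admissible} if
$$\int_0^\infty e^{-\alpha t}\,\ex\,e^{\theta Y_t}\,dt<\infty
\quad\mbox{for all }\alpha>0,$$
that is, if $\ex\,e^{\theta Y_t}$ does not grow exponentially. The value
$0$ is always admissible, and the supremum of the admissible values is the
adjustment coefficient. As in \cite{ks}, let
$$g_b:=\sup\{t\leq0:S_t=0\},\qquad d_b:=\inf\{t\geq0:S_t=0\}$$
be the starting and ending times of the on-going busy period. Both are zero
if $S_0=0$.

\begin{thm}\label{main}
Let $Y$ be a reversible net input with $\delta>0$ and $\sigma^2<\infty$,
and let $\theta$ be admissible.\\
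{\bf 1)} For $y\geq0$,
\begin{equation}\label{m1}
\ex(S_0-y)^+\leq\Big(8\sigma^2\int_0^\infty\pr(Y_t>2y)\,dt\Big)^{1/2}
\leq\frac{2\sigma^2}{\delta}\,e^{-\theta y}.
\end{equation}
In particular, $\ex\,S_0\leq2\sigma^2/\delta$.\\
{\bf 2)} If $\theta>0$ and $y\geq1/(2\theta)$ then
\begin{equation}\label{m2}
\pr(S_0>y)\leq\sqrt{\frac{\theta\sigma^2}{2\delta}}\;e^{-\theta y}.
\end{equation}
{\bf 3)} $\ex(-g_b)=\ex\,d_b\leq8\sigma^2/\delta^2$.
\end{thm}

The proof occupies the remainder of this section. It consists in estimating
the two factors on the right-hand side of (\ref{cs}) uniformly in $\alpha$.
The assumptions of the theorem are in force.

\begin{prop}\label{occupation}
$\pr(Y_\zeta>0)\leq\alpha\sigma^2/(2\delta^2)$. Consequently,
\begin{equation}\label{occ}
\int_0^\infty U(y)\,dy=\int_0^\infty\pr(Y_t>0)\,dt
\leq\frac{\sigma^2}{2\delta^2}.
\end{equation}
\end{prop}
\noindent
\textit{Proof:} Let $F=k(D)$, where $k$ vanishes on $(-\infty,0]$ and
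increases to $1$. By (\ref{h}), (\ref{limit}) and (\ref{id2}),
$$\dd_t(\varphi_F,h_t)=\frac1t\,\ex(F_0^*\bar Y_t)
\to\langle F^*\rangle+\delta\,\ex\,k(Y_\zeta)\geq\delta\,\ex\,k(Y_\zeta).$$
On the other hand, $\dd(\varphi_F)\leq\alpha\,\pr(Y_\zeta>0)$ by
(\ref{id}). The Cauchy--Schwarz inequality and (\ref{h}) give
$$\big(\delta\,\ex\,k(Y_\zeta)\big)^2\leq\alpha\,\pr(Y_\zeta>0)\,\sigma^2/2.$$
Let $k\uparrow\indic_{(0,\infty)}$ to obtain the first claim, and then
$\alpha\downarrow0$ to obtain (\ref{occ}). \qed

\begin{prop}\label{moment}
$\displaystyle K:=\alpha\int r\,\Gamma(dr)
=\alpha\int\lambda^{-1}\,\nu_{11}(d\lambda)\leq8\sigma^2$.
\end{prop}
\noindent
\textit{Proof:} By (\ref{mass}) and Theorem \ref{ottaviani}, $K<\infty$.
Let $\psi$ be smooth with compact support in $(0,\infty)$ and
$0\leq\psi\leq1$. Put
$\widehat\psi(\lambda):=\int\psi'(r)e^{-\lambda r}\,dr$ and
$$c_0:=\int_0^\infty\frac{\psi(r)^2}{r}\,dr,\qquad
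c_1:=\int_0^\infty\widehat\psi(\lambda)^2\,d\lambda,\qquad
c_2:=\int_0^\infty\lambda\,\widehat\psi(\lambda)^2\,d\lambda .$$
For $s>0$ consider the test functional $F=\psi(M/s)$, and write
$\varphi_s:=\varphi_F$ and $a(s):=\langle F^*F\rangle$. By Propositions
\ref{energy} and \ref{spectral},
$$a(s)=\alpha\int\widehat\psi(s\lambda)^2\,\nu_{11}(d\lambda),\qquad
\dd(\varphi_s)=\alpha\int\lambda\,\widehat\psi(s\lambda)^2\,
\nu_{11}(d\lambda).$$
Hence
\begin{equation}\label{scales}
\int_0^\infty a(s)\,ds=c_1K,\qquad
\int_0^\infty s\,\dd(\varphi_s)\,ds=c_2K .
\end{equation}
Further, by Jensen's inequality,
\begin{equation}\label{square}
\int_0^\infty\varphi_s(x)^2\,\frac{ds}{s}\leq c_0 .
\end{equation}

We now bound $a(s)$ by means of $h_t$. By conditional independence and
(\ref{sym}),
$$\ex(F_0^*Y_tF_t)=\ex\big(\varphi_s(X_0)\,Y_t\,\varphi_s(X_t)\big)
=\ex\big(\varphi_s(X_0)^2\,Y_t\big)
-\frac12\,\ex\big((\Delta\varphi_s)^2\,Y_t\big).$$
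The last term is $o(t)$. To see this note that, for $\varepsilon>0$,
$$\ex\big((\Delta\varphi_s)^2|Y_t|\big)
\leq\varepsilon\,\ex(\Delta\varphi_s)^2
+\ex\big(|Y_t|\,;\,|Y_t|>\varepsilon\big).$$
Here $\ex(\Delta\varphi_s)^2=O(t)$ by (\ref{form}) and (\ref{id}). The
second term divided by $t$ is the mean of the sum of the absolute dyadic
increments in $[0,1]$ exceeding $\varepsilon$. It tends to $0$ because $Y$
is continuous with integrable variation. Using (\ref{limit}), (\ref{h}) and
$\delta>0$ we conclude that
$$a(s)=\lim_{t\to0}\frac1t\,\ex\big(\varphi_s(X_0)^2\,Y_t\big)
\leq\liminf_{t\to0}\dd_t(\varphi_s^2,h_t).$$
Since
$\Delta(\varphi_s^2)=(\varphi_s(X_0)+\varphi_s(X_t))\,\Delta\varphi_s$, the
Cauchy--Schwarz inequality in (\ref{form}) gives
$$\dd_t(\varphi_s^2,h_t)\leq2\sqrt{\dd_t(\varphi_s,\varphi_s)\,w_t(s)},$$
where
$$w_t(s):=\frac{\kappa}{2t}\,
\ex\Big(\frac{\varphi_s(X_0)^2+\varphi_s(X_t)^2}{2}\,(\Delta h_t)^2\Big)
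+\frac{1-\kappa}{t}\,(\varphi_s^2,h_t^2).$$
By (\ref{square}) and (\ref{h}),
$\int_0^\infty w_t(s)\,ds/s\leq c_0\,\dd_t(h_t,h_t)\leq c_0\sigma^2/2$. By
Fatou's lemma the same bound holds for $w:=\liminf w_t$. Integrating
$a(s)\leq2\sqrt{\dd(\varphi_s)\,w(s)}$ and using (\ref{scales}), we obtain
$$c_1K\leq2\sqrt{c_2K\cdot c_0\sigma^2/2},\qquad\mbox{that is,}\qquad
K\leq\frac{4c_0c_2}{c_1^2}\cdot\frac{\sigma^2}{2}.$$
Finally, let $\psi\uparrow\indic_{(1,16)}$. Then
$\widehat\psi(\lambda)\uparrow e^{-\lambda}-e^{-16\lambda}$, and in the
limit
$$c_0=\log16<2.773,\qquad c_1=\frac12-\frac2{17}+\frac1{32}>0.4136,$$
$$c_2=\frac14-\frac2{289}+\frac1{1024}<0.2441 .$$
Hence $4c_0c_2/c_1^2<16$. \qed

\medskip
We can now complete the proof of Theorem \ref{main}. Since $\theta$ is
admissible, $\ex\,e^{\theta Y_\zeta}<\infty$, so $\nu_{22}$ is carried by
$[\theta,\infty)$. Also
$\int\lambda^{-1}\nu_{22}(d\lambda)=\pr(Y_\zeta>0)$. Proposition
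\ref{occupation} therefore yields
\begin{equation}\label{decay}
\frac1\alpha\,\pr(Y_\zeta>2y)\leq\frac{\sigma^2}{2\delta^2}\,e^{-2\theta y},
\qquad
\frac1\alpha\,p(2y)\leq\frac{\sigma^2}{2\delta^2}\,
\sup_{\lambda\geq\theta}\lambda e^{-2\lambda y}.
\end{equation}
Apply (\ref{cs}) with $u=\lambda^{-1/2}$ and
$v=\lambda^{-1/2}e^{-\lambda y}$. By Proposition \ref{moment},
$$\big(\ex(M_0-y)^+\big)^2\leq\frac K\alpha\,\pr(Y_\zeta>2y)
\leq8\sigma^2\int_0^\infty e^{-\alpha t}\,\pr(Y_t>2y)\,dt .$$
Letting $\alpha\downarrow0$ here and in (\ref{decay}) gives (\ref{m1}). For
$y\geq1/(2\theta)$ the supremum in (\ref{decay}) is attained at
$\lambda=\theta$, and (\ref{m2}) follows from (\ref{stat}).

For 3), stationarity gives $-g_b\rr d_b$. Let $S'$ be the content for the
net input $Y_t+\delta t/2$. Since $S_0=-Y_{g_b}$, we have
$S'_0\geq-g_b\,\delta/2$. By 1), $\ex\,S_0'\leq4\sigma^2/\delta$, and the
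claim follows. \qed

\begin{rema}\label{remmain}
{\bf 1)} By (\ref{m2}), the effective bandwidth approximation
$e^{-\theta y}$ is an upper bound for $y\geq1/(2\theta)$ whenever $\theta$
is admissible and at most the Brownian value $2\delta/\sigma^2$.\\
{\bf 2)} Reversibility cannot be dropped. A periodic on/off source is
driven by a rotation of the circle and satisfies 1) and 2) of Definition
\ref{def}. It has $\sigma^2=0$, while $\ex\,S_0>0$ if the peak rate exceeds
the output rate.\\
{\bf 3)} By Theorem \ref{ht} below, the best constant $C$ in
$\ex\,S_0\leq C\sigma^2/\delta$ lies in $[1/2,2]$. We do not know its
value.\\
{\bf 4)} The bound for the mean extends to the Markov-modulated M/G/1 queue
in a reversible environment. There the net input is $Y+N$, where $Y$ is its
conditional mean given $X$ and $N$ is a martingale with stationary
increments and variance $\sigma_N^2t$. Divide the spare capacity equally
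between $Y$ and $N$. Squaring Lindley's recursion on a grid, as in
\cite{k62}, bounds the mean content due to $N$ by $\sigma_N^2/\delta$.
Hence the mean workload is at most $(4\sigma^2+\sigma_N^2)/\delta$.
\end{rema}

\section{Heavy traffic}\label{heavy}

In this section $\bar Y$ is a fixed ergodic reversible net input with mean
zero, and $S^\delta$ is the stationary content for the net input
$\bar Y_t-\delta t$.

\begin{thm}\label{ht}
As $\delta\downarrow0$,
$$\delta\,\ex\,S^\delta\to\sigma^2/2\in[0,\infty].$$
If $0<\sigma^2<\infty$ then $\pr(\delta S^\delta>y)\to e^{-2y/\sigma^2}$
for all $y>0$.
\end{thm}
\noindent
\textit{Proof:} The case $\sigma^2=0$ is covered by (\ref{m1}). Let
$0<\sigma^2<\infty$. We use Theorem 1.3 of \cite{kv}: if $(X_n)$ is a
stationary ergodic reversible chain and the centered sums $\sum b(X_j)$
have variance $O(n)$, then they differ by $o(\sqrt n)$ in $L^2$ from a
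martingale with stationary increments. With
$b(X_0)=\ex(\bar Y_1\,|\,X_0)$, the process
$\bar Y_n-\sum_{j<n}b(X_j)$ is itself such a martingale. By the martingale
central limit theorem, the finite-dimensional distributions of
$\delta\bar Y_{t/\delta^2}$ converge to those of $\sigma B_t$, where $B$ is
a standard Brownian motion. Taking maxima over finite sets of times gives
$$\liminf_{\delta\downarrow0}\pr(\delta S^\delta>y)
\geq\pr\Big(\sup_t(\sigma B_t-t)>y\Big)=e^{-2y/\sigma^2}.$$
Let $u_\delta(y):=\delta\,U(y/\delta)$, with $U$ corresponding to
$\bar Y_t-\delta t$. This is the potential density of
$\delta\bar Y_{t/\delta^2}-t$ on $(0,\infty)$, and
$\int u_\delta\leq\sigma^2/2$ by (\ref{occ}). The potential density of
$\sigma B_t-t$ on $(0,\infty)$ is $u(y)=e^{-2y/\sigma^2}$, with integral
exactly $\sigma^2/2$. By Fatou's lemma,
$\liminf\int_Gu_\delta\geq\int_Gu$ for open sets $G$. It follows that
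$\int_Gu_\delta\to\int_Gu$ for every interval $G$, and by monotonicity
$u_\delta\to u$ pointwise. Now (\ref{stat}) and (\ref{m1}) read
$$\pr(\delta S^\delta>y)\leq\sqrt{u_\delta(2y)},\qquad
\ex(\delta S^\delta-y)^+\leq\Big(8\sigma^2\int_{2y}^\infty u_\delta\Big)^{1/2}.$$
The first inequality gives the limit law. The second gives uniform
integrability, and hence the convergence of the means.

It remains to prove that $\sigma^2<\infty$ if $\delta\,\ex\,S^\delta\leq C$
along a sequence $\delta\to0$. We use the notation of Section \ref{prel}
for the input $\bar Y$, with $\alpha=\delta^2$. Since
$\ex\,\bar Y_\zeta=0$ and
$\ex\,\bar Y_\zeta^+\leq\ex\,S^\delta+\delta/\alpha$, we have
$\ex\,|\delta D_0|\leq2(C+1)$. Choose a smooth odd $k$ such that $k'\geq0$
has compact support and $k'=1$ on $[-4(C+1),4(C+1)]$. Let $c:=\sup|k|$ and
$F:=k(\delta D)$. Then
$$\ex\,k'(\delta D_0)\geq1/2,\qquad \dd(\varphi_F)\leq c^2\delta^2 .$$
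Fix $\beta>0$ and a second, independent, set of marks of rate $\beta$.
Objects built from these carry the index $\beta$. Let $G:=l(D^\beta)$,
where $l$ is smooth and odd, and $l'$ has compact support and values in
$[0,1]$. By (\ref{id}) and (\ref{id2}),
$$\dd^\beta(\varphi_G)=\beta\,\ex\,(l*l')(D_0^\beta)
\leq\beta\,\ex\int_0^{D_0^\beta}l(r)\,dr=\langle G^*\rangle .$$
Formula (\ref{pair}) remains valid for this $G$. For $\alpha\leq\beta$ we
have $\dd_t\leq\dd_t^\beta$ as quadratic forms, so the Cauchy--Schwarz
inequality gives
\begin{equation}\label{conv}
\langle G^*k'(\delta D)\rangle\leq c\,\sqrt{\langle G^*\rangle}.
\end{equation}
As $\delta\to0$, $k'(\delta D_s)-k'(\delta D_0)\to0$ in probability,
uniformly for $s$ in $[0,n]$. Hence, for each fixed $n$, the left-hand side
of (\ref{conv}) equals
$$\ex\Big(k'(\delta D_0)\,\frac1n\int_0^nG_s^*\,d\bar Y_s\Big)+o(1).$$
The process remains ergodic when the Poisson marks are adjoined, so the
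average above tends to $\langle G^*\rangle$ in $L^1$ as $n\to\infty$. We
conclude that $\langle G^*\rangle/2\leq c\sqrt{\langle G^*\rangle}$, that
is, $\langle G^*\rangle\leq4c^2$. Letting $l$ approach the identity gives
$$\beta^2\int_0^\infty e^{-\beta t}\var(\bar Y_t)\,dt\leq8c^2$$
for all $\beta>0$. By Proposition \ref{variance}, $\sigma^2\leq8c^2$. \qed

\section{Example: superposition of diffusion local times}\label{example}

Let $Z^1,\dots,Z^N$ be independent, stationary, positively recurrent
diffusions as in \cite{ks}, not necessarily with the same law. Let $L^i$ be
the local time of $Z^i$ at $0$, normalized with respect to the speed
measure, and take
$$Y_t:=L^1_t+\dots+L^N_t-\mu t .$$
This is a reversible net input driven by $X=(Z^1,\dots,Z^N)$. Write
$a_i:=\ex\,L^i_1$ and $\Phi_i(q):=1/G^i_q(0,0)$, where $G^i$ is the Green
function of $Z^i$. Let $H_i$ be the first hitting time of $0$ for the
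stationary process $Z^i$. Then $\ex\,e^{-qH_i}=a_i\Phi_i(q)/q$, and the
inverse local time has the Laplace exponent $\Phi_i$ (see \cite{ks}).
Consequently, for $z<\Phi_i(q)$,
\begin{equation}\label{lt}
\int_0^\infty e^{-qt}\,\ex\,e^{zL^i_t}\,dt
=\frac1q+\frac{a_i\,z\,\Phi_i(q)}{q^2\,(\Phi_i(q)-z)} .
\end{equation}
Differentiating twice at $z=0$ and letting $q\to0$ we find
$$\delta=\mu-\sum_{i}a_i,\qquad \sigma^2=2\sum_ia_i^2\,\ex\,H_i .$$
Since $\ex\,e^{\theta L^i_t}$ increases in $t$, (\ref{lt}) also shows that
$\theta$ is admissible if
$$\sum_i\Phi_i^{-1}(\theta)\leq\mu\theta .$$
Thus all quantities in Theorem \ref{main} are expressed through the Green
functions of the individual sources. For instance, if $\delta>0$ then
$$\ex\,S_0\leq\frac4\delta\sum_ia_i^2\,\ex\,H_i .$$
By Theorem \ref{ht}, $\ex\,S_0$ is of order $1/\delta$ in heavy traffic if
and only if all $\ex\,H_i$ are finite.

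Suppose now that $Z^i$ is a reflected Brownian motion with drift $-c_i<0$,
the source of \cite{mns}. Then $a_i=c_i$,
$\Phi_i^{-1}(\theta)=\theta^2/2+c_i\theta$ and $\sigma^2=N$. The adjustment
coefficient is $\theta=2\delta/N$. With $\rho=\sum c_i/\mu<1$, Theorem
\ref{main} and Remark \ref{singular}.2 give, for every $N$,
$$\ex\,S_0\leq\frac{2N}{\delta},\qquad
\pr(S_0>y)\leq\sqrt\rho\;e^{-2\delta y/N},\quad y\geq\frac{N}{4\delta}.$$
The exponential martingale of this model is
$\exp\{\theta Y_t-\theta\sum_iZ^i_t\}$. For $N\geq2$ the factor
$\exp\{-\theta\sum_iZ^i_t\}$ is not bounded below at the times when the
content increases, so the martingale method of \cite{duffield,pr} gives no
bound.

Finally, we compare with the exact solution for $N=1$, $\mu=1$ and
$c_1=c<1$. By \cite{ks}, $\pr(S_0>y)=c\,e^{-\theta y}$ with
$\theta=2(1-c)$. Since $Z^1=0$ at the first passage times of $Y$, the
function $U$ is a multiple of $e^{-\theta y}$. The residue of (\ref{lt})
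with $q=z$ at $z=\theta$ gives
$$U(y)=\frac{c\,(2-c)}{1-c}\,e^{-\theta y}.$$
Hence
$$\sqrt{\rho\,\delta\,U(2y)}=\sqrt{2-c}\;\,\pr(S_0>y).$$
For this model the reflection principle is thus accurate within a factor
$\sqrt2$, at all levels and all loads.

\begin{thebibliography}{99}

\bibitem{ams} D. Anick, D. Mitra, and M. M. Sondhi. Stochastic theory of a
data-handling system with multiple sources. {\it Bell System Tech. J.},
61:1871--1894, 1982.

\bibitem{beals} R. Beals. Indefinite Sturm--Liouville problems and
half-range completeness. {\it J. Differential Equations}, 56:391--407,
1985.

\bibitem{clw} G. L. Choudhury, D. M. Lucantoni, and W. Whitt. Squeezing the
most out of ATM. {\it IEEE Trans. Commun.}, 44:203--217, 1996.

\bibitem{duffield} N. G. Duffield. Exponential bounds for queues with
Markovian arrivals. {\it Queueing Systems}, 17:413--430, 1994.

\bibitem{etemadi} N. Etemadi. On some classical results in probability
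theory. {\it Sankhy\=a Ser. A}, 47:215--221, 1985.

\bibitem{k61} J. F. C. Kingman. The single server queue in heavy traffic.
{\it Proc. Cambridge Philos. Soc.}, 57:902--904, 1961.

\bibitem{k62} J. F. C. Kingman. Some inequalities for the queue GI/G/1.
{\it Biometrika}, 49:315--324, 1962.

\bibitem{k64} J. F. C. Kingman. A martingale inequality in the theory of
queues. {\it Proc. Cambridge Philos. Soc.}, 60:359--361, 1964.

\bibitem{kv} C. Kipnis and S. R. S. Varadhan. Central limit theorem for
additive functionals of reversible Markov processes and applications to
simple exclusions. {\it Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem{kkss} T. Konstantopoulos, A. E. Kyprianou, P. Salminen, and
M. Sirvi\"o. Analysis of stochastic fluid queues driven by local time
processes. {\it Adv. in Appl. Probab.}, 40:1072--1103, 2008.

\bibitem{ks} M. Kozlova and P. Salminen. Diffusion local time storage.
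{\it Stochastic Process. Appl.}, 114:211--229, 2004.

\bibitem{lpp} M. Longla, C. Peligrad, and M. Peligrad. On the functional
central limit theorem for reversible Markov chains with nonlinear growth of
the variance. {\it J. Appl. Probab.}, 49:1091--1105, 2012.

\bibitem{mns} P. Mannersalo, I. Norros, and P. Salminen. A storage process
with local time input. {\it Queueing Systems}, 46:557--577, 2004.

\bibitem{nrsv} I. Norros, J. W. Roberts, A. Simonian, and J. T. Virtamo.
The superposition of variable bit rate sources in an ATM multiplexer.
{\it IEEE J. Select. Areas Commun.}, 9:378--387, 1991.

\bibitem{pr} Z. Palmowski and T. Rolski. A note on martingale inequalities
for fluid models. {\it Statist. Probab. Lett.}, 31:13--21, 1996.

\bibitem{rogers} L. C. G. Rogers. Fluid models in queueing theory and
Wiener--Hopf factorization of Markov chains. {\it Ann. Appl. Probab.},
4:390--413, 1994.

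\bibitem{szczotka} W. Szczotka. Exponential approximation of waiting time
and queue size for queues in heavy traffic. {\it Adv. in Appl. Probab.},
22:230--240, 1990.

\bibitem{widder} D. V. Widder. {\it The Laplace Transform}. Princeton
University Press, Princeton, 1941.

\bibitem{wu} L. Wu. Forward-backward martingale decomposition and
compactness results for additive functionals of stationary ergodic Markov
processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, 35:121--141,
1999.

\end{thebibliography}

\end{document}
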